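\documentclass[11pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mc}{\mathcal}
\newcommand{\DP}{\mathcal{DP}}
\newcommand{\Length}{\mathrm{L}}
\newcommand{\ab}{\mathsf{ab}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\kk}{\Bbbk}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\wt}{wt}

\title[Length constraints and virtually abelian groups]{Equation solving, length constraints and a characterisation of virtually abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

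\begin{document}

\begin{abstract}
Ciobanu, Evetts and Levine proved that equations with length, abelianisation, context-free and lexicographic constraints are decidable in finitely generated virtually abelian groups, for every word metric. In this paper we prove the converse for all finitely generated groups that are linear, elementary amenable or acylindrically hyperbolic. If such a group is not virtually abelian, then it has a finite symmetric generating set for which equations with length constraints alone are undecidable. The key step is to construct a word metric in which three length inequalities confine a variable to a free submonoid. For non-trivial virtually abelian groups we sharpen decidability to NP-completeness.

For virtually polycyclic groups we obtain this dichotomy with respect to every generating set and every weight.
\end{abstract}

\maketitle

\section{Introduction}

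Whether word equations with length constraints can be solved algorithmically in a free monoid was unknown for more than fifty years. A negative answer has just been given by Gambhir \cite{Gambhir}, by Mansutti and Starchak \cite{MS}, and in an announcement of Li reported in \cite{MS}. The same question can be asked in any finitely generated group, with length measured in a word metric. Here there is a positive result. Ciobanu, Evetts and Levine \cite[Theorem 1.1]{CEL} showed that in a finitely generated virtually abelian group one can decide systems of equations with linear length constraints, for any weighted word metric, and also with abelianisation, context-free and lexicographic order constraints. They give no complexity bound, and their work leaves open which other groups behave in this way. In this paper we determine the complexity, and we prove that within three large classes there are no other such groups.

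The model for a statement of this kind is Noskov's theorem \cite{Noskov} that a finitely generated virtually solvable group with decidable first-order theory is virtually abelian. For equations, Garreta, Miasnikov and Ovchinnikov \cite{GMO} reduced Hilbert's tenth problem over rings of algebraic integers, now known to be undecidable \cite{KP, ABHS}, to equation solving in many solvable groups. These include the virtually nilpotent groups that are not virtually abelian and the virtually polycyclic groups that are not virtually metabelian. With constraints, undecidability is known for abelianisation constraints in non-abelian right-angled Artin groups and many hyperbolic groups \cite{CG}, and for subgroup constraints in most Artin groups \cite{GL}. Constraints in certain free-by-cyclic groups are studied in \cite{CGL}.

A length constraint, unlike a subgroup or context-free constraint, has no evident way of restricting a variable to a chosen subgroup or submonoid. Moreover, little is known about the solution sets of equations or the exact word metric in a general linear or solvable group. So the undecidability result for free monoids does not simply pass to groups that contain one. Our main result is the following.

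\begin{theorem}\label{thm:main}
Let $G$ be a finitely generated group that is linear (over any field), elementary amenable or acylindrically hyperbolic. The following are equivalent:
\begin{itemize}
\item[(i)] $G$ is virtually abelian;
\item[(ii)] for every weighted word metric, satisfiability of systems of equations in $G$ with length, abelianisation and context-free constraints is in $\mathsf{NP}$;
\item[(iii)] for the word metric of every finite symmetric generating set, satisfiability of systems of equations in $G$ with length constraints is decidable.
\end{itemize}
When these hold, lexicographic order constraints may be added in \textup{(ii)}, and the problem is $\mathsf{NP}$-complete unless $G$ is trivial.
\end{theorem}

The implication (i)$\Rightarrow$(ii) and the last sentence are Theorem \ref{thm:NP}, and (ii)$\Rightarrow$(iii) is immediate. The implication (iii)$\Rightarrow$(i) follows from the next two theorems. The first shows that $G$ is virtually nilpotent, and the second that it is then virtually abelian.

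\begin{theorem}\label{thm:quotient}
Let $G$ be a finitely generated group with a quotient that is not virtually nilpotent and is
\begin{itemize}
\item[(i)] elementary amenable (Theorem \ref{thm:EA}),
\item[(ii)] acylindrically hyperbolic (Theorem \ref{thm:AH}), or
\item[(iii)] linear (Theorem \ref{thm:linear}).
\end{itemize}
Then every finite subset of $G$ lies in a finite symmetric generating set for which equations with length constraints are undecidable.
\end{theorem}

\begin{theorem}[see Section \ref{sec:poly}]\label{thm:poly}
In a virtually polycyclic group that is not virtually abelian, equations with length constraints are undecidable for every weighted word metric.
\end{theorem}

To prove Theorem \ref{thm:quotient} we introduce \emph{taut pairs}. These are free generators $a,b$ of a submonoid in which words with long runs of $a$ are geodesic for some left-invariant pseudometric. From a taut pair we build a generating set for which the inequalities
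\[|a^{-1}X|>|X|,\qquad |aX|>|X|,\qquad |a^2X|>|X|\]
force $X$ into a free monoid, yet have enough solutions to encode word equations with length constraints (Theorem \ref{thm:taut}). This is the only step that uses the recent preprints \cite{Gambhir, MS}. We then construct taut pairs in each of the three classes.

Theorem \ref{thm:poly} has a separate, arithmetic proof. Its new case is the virtually metabelian one. This contains the groups $\mc O\rtimes\mc O^*$, with $\mc O$ a real quadratic ring of integers, whose unconstrained equations are the subject of a problem posed in \cite{GMO}.

We do not settle whether the equivalence of (i) and (iii) in Theorem \ref{thm:main} holds for all finitely generated groups, nor whether Theorem \ref{thm:quotient} holds for every generating set.

\section{Preliminaries}

\subsection{The Diophantine Problem with constraints}

A \emph{weighted generating set} of a group $G$ is a finite set $\Sigma$ that generates $G$ as a monoid, together with a function $\omega\colon\Sigma\to\N\setminus\{0\}$. We extend $\omega$ additively to $\Sigma^*$, write $\pi\colon\Sigma^*\to G$ for evaluation, and put $|g|=\min\{\omega(w):\pi(w)=g\}$. A finite symmetric generating set always carries the weight $1$. The number of letters of a word $w$ is $\ell(w)$.

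An \emph{equation} has the form $w=1$, where $w$ is a word in $\Sigma$, the variables $X_i$ and their inverses. We use the constraints of \cite{CEL}.

\begin{definition}\label{def:constraints}
\ \begin{enumerate}
\item A \emph{length constraint} is a linear equation or inequality in the numbers $|X_i|$, with integer coefficients written in binary.
\item An \emph{abelianisation constraint} has the form $w\in[G,G]$, with $w$ as above.
\item A \emph{context-free constraint} has the form $X_i\in\pi(L)$, where $L\subseteq\Sigma^*$ is given by a context-free grammar.
\item Suppose that $G$ has a normal subgroup $\Z^n=\langle a_1,\dots,a_n\rangle$ with a finite transversal $T$. Each element then has a unique normal form $a_1^{v_1}\cdots a_n^{v_n}\tau$ with $\tau\in T$. An \emph{order constraint} compares the normal forms of two variables in the lexicographic or shortlex order.
\end{enumerate}
We write $\DP(G)$ for the problem of deciding whether a finite system of equations has a solution in $G$, and $\DP(G,\Length)$ when length constraints are allowed. The group and its weighted generating set are fixed.
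\end{definition}

\subsection{Presburger arithmetic}

A \emph{Presburger formula} is a first-order formula over $(\Z,0,1,+,<)$. The \emph{Parikh image} of a language is the set of vectors counting the occurrences of each letter in its words. For the first two facts below see \cite{Haase}; the third is from \cite{VSS}.

\begin{theorem}\label{thm:Pres}
\ \begin{enumerate}
\item Presburger arithmetic is decidable, and every Presburger formula is equivalent to an existential one.
\item Satisfiability of existential Presburger formulas is in $\mathsf{NP}$.
\item From a context-free grammar one can compute in polynomial time an existential Presburger formula for the Parikh image of its language.
\end{enumerate}
\end{theorem}

\subsection{Undecidable problems}

Our reductions start from the following results.

\begin{theorem}[{\cite[Theorem 5]{Gambhir}; see also \cite[Theorem 1]{MS}}]\label{thm:WE}
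It is undecidable whether a finite system of equations $L=R$ and length equalities $\ell(L)=\ell(R)$, where $L$ and $R$ are words in $0$, $1$ and variables, has a solution in $\{0,1\}^*$.
\end{theorem}

\begin{theorem}[\cite{KP, ABHS}]\label{thm:H10}
Let $\mc O$ be the ring of integers of a number field. It is undecidable whether a finite system of polynomial equations over $\mc O$ has a solution in $\mc O$.
\end{theorem}

\begin{theorem}[\cite{GMO}]\label{thm:GMO}
Let $G$ be a virtually polycyclic group with a nilpotent subgroup that is not virtually abelian. Then, for some $\mc O$, the problem of Theorem \ref{thm:H10} reduces to $\DP(G)$.
\end{theorem}

\section{Complexity of constraints in virtually abelian groups}

In this section we prove the positive half of Theorem \ref{thm:main}. The connection between virtually abelian groups and semilinear sets is well established \cite{CE, CEL}. To obtain a complexity bound we work with formulas and never construct the sets.

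Fix $G$, $\Z^n$ and $T$ as in Definition \ref{def:constraints}(4), and a weighted generating set. Number the elements of $T$, and regard $v\tau\in G$, where $v\in\Z^n$, as the point $(v,\tau)$ of $\Z^{n+1}$. We call a relation between group elements and integers \emph{Presburger} if it is defined by a Presburger formula in these coordinates. Multiplication is affine on each pair of cosets, so its graph is Presburger.

\begin{lemma}\label{lem:CF}
From a grammar for a context-free language $L\subseteq\Sigma^*$ one can compute in polynomial time an existential Presburger formula for $\{(\pi(w),\omega(w)):w\in L\}$.
\end{lemma}

\begin{proof}
Form a graph with vertex set $T$ and, for each $\tau\in T$ and $s\in\Sigma$, an edge $e$ labelled $s$ from $\tau$ to $\tau'$, where $\tau s=v_e\tau'$ and $v_e\in\Z^n$. Write $1=v_0\tau_0$. A word $w$ labels a unique path from $\tau_0$. If this path ends at $\tau$ and uses each edge $e$ exactly $n_e$ times, then $\pi(w)=(v_0+\sum_e n_ev_e)\tau$, and $\omega(w)$ is also linear in the $n_e$. For each $\tau$, the paths from $\tau_0$ to $\tau$ with label in $L$ form a context-free language over the set of edges. The usual product construction gives a grammar for it in polynomial time. Apply Theorem \ref{thm:Pres}(3) and take the disjunction over $\tau$.
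\end{proof}

\begin{lemma}\label{lem:fixed}
The relation $|x|=j$, the subgroup $[G,G]$, and the lexicographic and shortlex orders are Presburger.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:CF} with $L=\Sigma^*$, the relation `some word of weight $j$ represents $x$' is Presburger, and $|x|$ is the least such $j$. The subgroup $[G,G]$ is finitely generated, so it is the image of a regular language and Lemma \ref{lem:CF} applies again. Finally, for each letter $s$, the relation `the $j$th letter of the normal form of $x$ is $s$' is expressed using $\tau$, the signs of the $v_i$ and the partial sums of their absolute values. Both orders are first-order definable from these relations.
\end{proof}

\begin{theorem}\label{thm:NP}
In a finitely generated virtually abelian group $G$, satisfiability of systems of equations with all four kinds of constraints is in $\mathsf{NP}$. If $G\neq1$, then $\DP(G,\Length)$ is $\mathsf{NP}$-hard.
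\end{theorem}

\begin{proof}
Introduce linearly many new variables so that each equation has the form $XY=Z$ or $X=s$, with $s\in\Sigma\cup\{1\}$, and each abelianisation constraint has the form $X\in[G,G]$. Introduce also an integer variable for each $|X|$. The system now consists of linear conditions on integers, context-free constraints, and instances of finitely many fixed Presburger relations. Each fixed relation has a fixed existential definition by Theorem \ref{thm:Pres}(1). Together with Lemma \ref{lem:CF}, this gives an equisatisfiable existential formula in polynomial time, and Theorem \ref{thm:Pres}(2) applies.

If $c$ is the least length of a non-trivial element, then $|X|\le c$ allows exactly the lengths $0$ and $c$. So $0$--$1$ integer programming reduces to $\DP(G,\Length)$.
\end{proof}

\begin{remark}
The same translation shows that the full first-order theory of $G$, with all four kinds of constraints as predicates, is decidable.
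\end{remark}

\section{Taut pairs: defining a free monoid by length constraints}\label{sec:taut}

In this section we give a criterion for $\DP(G,\Length)$ to be undecidable for some generating set. A \emph{seminorm} on $G$ is a function $f\colon G\to[0,\infty)$ with $f(1)=0$, $f(g^{-1})=f(g)$ and $f(gh)\le f(g)+f(h)$.

\begin{definition}\label{def:taut}
A \emph{sparse family} is a sequence of words
\[w_N=a^{\nu_0N+c_0}\,b\,a^{\nu_1N+c_1}\,b\cdots b\,a^{\nu_mN+c_m},\]
defined for large $N$, where $m\ge0$, $\nu_i\ge1$ and $c_i$ are fixed integers. A pair $(a,b)$ of elements of $G$ is \emph{taut} if
\begin{enumerate}
\item $a$ and $b$ freely generate a free submonoid, and
\item there is a seminorm $f$ on $G$ with $f(a),f(b)\le1$ such that, for every sparse family, $f(w_N)=\ell(w_N)$ for all sufficiently large $N$.
\end{enumerate}
\end{definition}

\begin{example}
In the lamplighter group $\langle y\rangle\wr\langle t\rangle$ the pair $(t,yt)$ is taut. One can take $f$ to be the absolute value of the exponent sum of $t$.
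\end{example}

\begin{remark}\label{rem:lift}
Any lift of a taut pair from a quotient of $G$ is a taut pair in $G$, since the seminorm can be pulled back.
\end{remark}

For the rest of the section, fix a taut pair $(a,b)$ with seminorm $f$, and any finite symmetric generating set $S_0$ of $G$.

\begin{definition}\label{def:S}
Choose an integer $k\ge4+\max f(S_0)$ and let $K=2k+1$. Put
\begin{align*}
I&=\{(i,j)\in\Z^2: -3\le i,j\le2,\ i+j\le0\}\setminus\{(-1,0)\},\\
P&=\{a^K,a^{K-2},a^{K-3}\}\cup\{a^{k+i}ba^{k+j}:(i,j)\in I\},\\
Q&=\{a^isa^{-j}:s\in S_0,\ i,j\in\{0,1\}\}.
\end{align*}
Then $S=P\cup P^{-1}\cup Q$ is symmetric and contains $S_0$. In this section $|\cdot|$ denotes length with respect to $S$. Let $B=\{\beta_0,\beta_1\}\subset P$, where $\beta_0=a^K$ and $\beta_1=a^kba^k$, and let
\[\mc C=\{x\in G: |a^px|>|x|\text{ for }p=-1,1,2\}.\]
\end{definition}

As $\beta_0$ and $\beta_1$ are distinct words of equal length, $B^*$ is a free monoid. The set $S$ is designed so that $a^p$ can be pushed through letters of $B$ at no cost, and is absorbed, for a suitable $p$, by any other letter.

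\begin{lemma}\label{lem:absorb}
\ \begin{enumerate}
\item If $s\in B$ and $p\in\{-1,1,2\}$, then $a^psa^{-p}\in S$.
\item If $s\in S\setminus B$, then $a^ps\in S$ for some $p\in\{-1,1,2\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $(p,-p)\in I$. For (2), one of $p=\pm1$ works if $s\in Q$, or if $s$ is $a^{\pm(K-2)}$ or $a^{\pm(K-3)}$. For $s=a^{-K}$ take $p=2$.

For fixed $j\ne0$, the $i$ with $(i,j)\in I$ form the interval from $-3$ to $\min(2,-j)$, which has at least two elements. For $j=0$ they are $-3,-2,0$. So one of $p=\pm1$ works for $s=a^{k+i}ba^{k+j}$ when $(i,j)\neq(0,0)$.

For $s=(a^{k+i}ba^{k+j})^{-1}$ we need $(i,j-p)\in I$. For fixed $i\neq-1$ the possible $j$ again form an interval with at least two elements, and for $i=-1$ they are $-3,-2,-1,1$. So one of $p=\pm1$ works unless $(i,j)=(-1,1)$, and then $p=2$ works.
\end{proof}

\begin{lemma}\label{lem:sound}
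Every $x\in\mc C$ is a product of exactly $|x|$ elements of $B$.
\end{lemma}

\begin{proof}
Let $s_1\cdots s_n$ be a geodesic for $x$, and suppose that $s_r$ is its first letter outside $B$. Choose $p$ for $s_r$ as in Lemma \ref{lem:absorb}(2). Then
\[a^px=(a^ps_1a^{-p})\cdots(a^ps_{r-1}a^{-p})(a^ps_r)s_{r+1}\cdots s_n\]
has length at most $n$, so $x\notin\mc C$.
\end{proof}

The next lemma provides elements of $\mc C$. It is the reason for omitting $(-1,0)$ from $I$ and $a^{K-1}$ from $P$.

\begin{lemma}\label{lem:complete}
Let $x$ be a product of $n\ge1$ elements of $B$. If $f(a^px)=Kn+p$ for $p=-1,0,1,2$, then $|x|=n$ and $x\in\mc C$.
\end{lemma}

\begin{proof}
We have $f\le K$ on $P^{\pm1}$ and $f\le K-2$ on $Q$. Hence $|g|\ge f(g)/K$ for all $g$, which gives $|x|=n$, $|ax|>n$, $|a^2x|>n$ and $|a^{-1}x|\ge n$. It remains to rule out $a^{-1}x=s_1\cdots s_n$ with all $s_r\in S$.

Since $f(a^{-1}x)=Kn-1$, no $s_r$ lies in $Q$. Each word in $P$ begins and ends with $a$. So if one of $s_r,s_{r+1}$ lay in $P$ and the other in $P^{-1}$, we would have $f(s_rs_{r+1})\le2K-2$, which is also impossible. The $s_r$ cannot all lie in $P^{-1}$, because $a^{-1}x$ is a positive word in $a,b$ and no non-empty positive word is trivial. Thus all $s_r$ lie in $P$, and by freeness $a^{-1}x$ and $s_1\cdots s_n$ are the same word in $a,b$.

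Counting letters, one $s_r$ has $K-1$ letters and all the others have $K$. The exceptional one is $a^{k+i}ba^{k+j}$ with $(i,j)\in I$ and $i+j=-1$. The number of letters preceding its $b$ in $s_1\cdots s_n$ is congruent to $k+i$ modulo $K$. In $a^{-1}x$, the number of letters preceding any $b$ is congruent to $k-1$. As $K\ge9$, we get $(i,j)=(-1,0)\notin I$, a contradiction.
\end{proof}

We do not know that $\mc C$ is all of $B^*$. We therefore encode the letters $0$ and $1$ by blocks whose length is itself an unknown. The use of commutation to express divisibility is standard; see \cite[Example 1.1]{MS}.

\begin{theorem}\label{thm:taut}
If a finitely generated group $G$ has a taut pair, then every finite subset of $G$ lies in a finite symmetric generating set for which $\DP(G,\Length)$ is undecidable.
\end{theorem}

\begin{proof}
Choose $S_0$ to contain the given subset, and let $S$ be as in Definition \ref{def:S}. Membership in $\mc C$ is expressed by three equations and three length constraints, using three auxiliary variables.

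Let $\mc E$ be a system as in Theorem \ref{thm:WE}. We form a system $\mc E'$ over $G$ with variables $Z,U,V$, and with variables $X,X'$ for each variable $X$ of $\mc E$. We impose
\begin{gather*}
Z\in\mc C,\qquad Z\beta_0=\beta_0Z,\qquad U=Z\beta_0Z,\qquad V=Z\beta_1Z,\\
X,X'\in\mc C,\qquad X'V=VX',\qquad |X'|=|X|.
\end{gather*}
We add the equations of $\mc E$, with $0$ and $1$ replaced by $U$ and $V$. We also add its length equalities, with each occurrence of a variable $X$ contributing $|X|$ and each occurrence of $0$ or $1$ contributing $2|Z|+1$.

Suppose that $\mc E'$ has a solution. By Lemma \ref{lem:sound}, the values of $Z,X,X'$ lie in the free monoid $B^*$, and their lengths in $B^*$ equal their lengths in $G$. Commuting words are powers of a common word. Hence $Z=\beta_0^N$ with $N=|Z|$, and, as $V$ contains $\beta_1$ exactly once, $X'$ is a power of $V$. So $2N+1$ divides $|X|$. Thus $U$, $V$ and all the $X$ lie in the free monoid with basis $B^{2N+1}$. The homomorphism from this monoid to $\{0,1\}^*$ that sends $V$ to $1$ and every other basis element to $0$ divides lengths by $2N+1$. It therefore produces a solution of $\mc E$.

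Conversely, let $\sigma$ be a solution of $\mc E$. Put $Z=\beta_0^N$, and let $\theta_N$ be the homomorphism $0\mapsto Z\beta_0Z$, $1\mapsto Z\beta_1Z$. Put $X=\theta_N(\sigma(X))$ and $X'=\theta_N(1^{\ell(\sigma(X))})$. If $x$ is any of the finitely many non-empty words among $Z,X,X'$ and $-1\le p\le2$, then $a^px$ is a sparse family as $N$ varies. For large $N$, tautness and Lemma \ref{lem:complete} show that each such $x$ lies in $\mc C$, and that $|x|$ is its length in $B^*$. Since also $1\in\mc C$, we obtain a solution of $\mc E'$.
\end{proof}

In view of Remark \ref{rem:lift}, Theorem \ref{thm:quotient} will follow once we find taut pairs in the three classes of groups.

\section{Taut pairs in elementary amenable groups}

We will twice obtain a seminorm from a function $\psi$ from $G$ to a normed vector space, by setting
\begin{equation}\label{eq:psi}
f_\psi(g)=\sup_{x\in G}\|\psi(xg)-\psi(x)\|.
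\end{equation}
This is symmetric and subadditive, so it is a seminorm as soon as it is finite on a generating set.

\begin{definition}
A finitely generated group $G$ is \emph{thin} if no finite-index subgroup $G_0$ contains free generators $t,u$ of a free monoid such that $t$ has infinite order in $G_0^{\ab}$.
\end{definition}

Thinness passes to quotients and to subgroups of finite index.

\begin{lemma}\label{lem:notthin}
A finitely generated group that is not thin has a taut pair.
\end{lemma}

\begin{proof}
Let $G_0,t,u$ witness that $G$ is not thin. Passing to the normal core of $G_0$ and to powers of $t$ and $u$, we may assume that $G_0$ is normal. Write $\bar y$ for the image of $y\in G_0$ in $G_0^{\ab}\otimes\R$. Choose $j\in\{1,2\}$ with $j\bar t+\bar u\ne0$, and put $a=t^ju$ and $b=ut^j$. These freely generate a free monoid, and $\bar a=\bar b\neq0$. Take a norm on $G_0^{\ab}\otimes\R$ that is invariant under the finite group $G/G_0$ and has $\|\bar a\|=1$.

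Fix a transversal of $G_0$, and put $\psi(y\tau)=\bar y$ for $y\in G_0$ and $\tau$ in the transversal. Then $\psi(y\tau g)-\psi(y\tau)=\psi(\tau g)$, so $f_\psi$ is finite. For $g\in G_0$ this difference is the image of $\tau g\tau^{-1}$, so $f_\psi(g)=\|\bar g\|$. Hence $f_\psi(w)=\ell(w)$ for every positive word $w$ in $a,b$.
\end{proof}

Rosenblatt \cite{Rosenblatt} for solvable groups, and Chou \cite{Chou} for elementary amenable groups, proved that a finitely generated group with no free submonoid of rank two is virtually nilpotent. We need the same conclusion under the weaker assumption of thinness. We follow their strategy, with an additional argument in Case 2 of Lemma \ref{lem:kernel}. For standard facts on polycyclic groups see \cite{Segal}.

\begin{lemma}\label{lem:thinpoly}
A thin virtually polycyclic group $G$ is virtually nilpotent.
\end{lemma}

\begin{proof}
Take a series of normal subgroups of $G$ whose factors are finite or free abelian. By the Lie--Kolchin--Mal'cev theorem, some finite-index subgroup $G_0$ centralises the finite factors and acts on each free abelian factor by matrices that are simultaneously triangularisable over $\CC$. If all eigenvalues that occur are roots of unity, then the diagonal characters have finite images. A finite-index subgroup of $G_0$ then acts unipotently on every factor, and so is nilpotent.

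Otherwise some $t\in G_0$ has an eigenvalue on a factor $M$ that is not a root of unity. The corresponding diagonal character shows that $t$ has infinite order in $G_0^{\ab}$. By Kronecker's theorem, after replacing $t$ by a power, $t$ has an eigenvalue $\lambda$ on $M$ of modulus at least $2$. Choose a non-zero homomorphism $\phi\colon M\to\CC$ with $\phi(tyt^{-1})=\lambda\phi(y)$, and an element $y\in G_0$ representing an element of $M$ with $\phi(y)\neq0$. A word of length $n$ in $t$ and $yt$ has the value
\begin{equation}\label{eq:digits}
y_0^{\epsilon_0}y_1^{\epsilon_1}\cdots y_{n-1}^{\epsilon_{n-1}}t^n,\qquad y_j=t^jyt^{-j},
\end{equation}
where the $\epsilon_j\in\{0,1\}$ record its letters. This value determines $n$, through its action on $M$. It then determines $\sum\epsilon_j\lambda^j$, and hence the $\epsilon_j$. So $t$ and $yt$ freely generate a free monoid, contradicting thinness.
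\end{proof}

\begin{lemma}\label{lem:kernel}
If $G$ is thin and $G/K$ is virtually nilpotent, then $K$ is finitely generated.
\end{lemma}

\begin{proof}
Passing to a finite-index subgroup containing $K$, we may assume that $G/K$ is torsion-free nilpotent. Let $\Gamma_c$ be the subgroup of elements that have a positive power in $\gamma_c(G)K$. The $\Gamma_c$ form a central series from $G$ to $K$ with free abelian factors. Refine it to a series with infinite cyclic factors. It suffices to consider consecutive terms $\Gamma_c\ge H>H_1\ge\Gamma_{c+1}$ with $H$ finitely generated, and to show that $H_1$ is finitely generated.

Write $H=\langle Y,t\rangle$ with $Y\subset H_1$ finite. Then $H_1$ is the union of the subgroups
\[L_r=\langle t^jYt^{-j}:-r\le j\le r\rangle .\]

Case 1: $c=1$. Here $t$ has infinite order in the abelian group $G/H_1$. Let $y\in Y$. By thinness, two distinct words in $t$ and $yt$ have the same value. We may assume that they have no common prefix or suffix, and reducing modulo $H_1$ shows that they have the same length $n$. Comparing their expressions (\ref{eq:digits}) gives $y_0\in\langle y_1,\dots,y_{n-1}\rangle$ and $y_{n-1}\in\langle y_0,\dots,y_{n-2}\rangle$. Conjugating repeatedly by $t^{\pm1}$, we find that every $y_j$ lies in $\langle y_0,\dots,y_{n-1}\rangle$. So $H_1$ is finitely generated.

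Case 2: $c\ge2$. Fix a finite symmetric generating set of $G$. Since $t$ is central modulo $H_1$, there is an integer $C$ such that $sYs^{-1}\subseteq L_C$ and $sts^{-1}\in L_Ct$ for every generator $s$. Then $st^js^{-1}\in L_{r+C}\,t^j$ for $-r\le j\le r$, and so $sL_rs^{-1}\subseteq L_{r+C}$. Consequently
\begin{equation}\label{eq:shift}
gL_rg^{-1}\subseteq L_{r+C|g|}\qquad(g\in G,\ r\ge0).
\end{equation}
Some power $t^e$ with $e\geq1$ is congruent modulo $H_1$ to a product $\prod_i[x_i,z_i]$ with $x_i\in\gamma_{c-1}(G)$ and $z_i\in G$. These commutators are central modulo $H_1$. So $g_n=\prod_i[x_i^n,z_i^n]$ is congruent to $t^{en^2}$, while $|g_n|=O(n)$. Fix $n$ such that $q=en^2$ exceeds $q'=C|g_n|$. For all large $r$ we have $t^{\pm q}\in L_rg_n^{\pm1}$, so (\ref{eq:shift}) gives $t^{\pm q}L_rt^{\mp q}\subseteq L_{r+q'}$. For $r\ge q$ these two subgroups generate $L_{r+q}$. Thus $L_{r+q}=L_{r+q'}$ for all large $r$, and the chain $(L_r)$ stabilises.
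\end{proof}

\begin{theorem}\label{thm:EA}
A finitely generated elementary amenable group that is not virtually nilpotent has a taut pair.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:notthin}, it suffices to show that a thin elementary amenable group $G$ is virtually nilpotent. Let $\mc X_0$ be the class of trivial groups. Let $\mc X_{\alpha+1}$ consist of the groups $K$ with a normal subgroup $K_1$ such that $K/K_1$ is finitely generated virtually abelian and every finitely generated subgroup of $K_1$ is in $\mc X_\alpha$. Take unions at limit ordinals. Every elementary amenable group lies in some $\mc X_\alpha$ \cite[Section 3]{KLM}.

Let $\alpha$ be least such that $G$ has a normal subgroup $K\in\mc X_\alpha$ with $G/K$ virtually nilpotent. It exists because $K=G$ is allowed, and it is not a limit ordinal. Suppose that $\alpha=\alpha'+1$, and take $K_1$ as above. By Lemma \ref{lem:kernel}, $K$ is finitely generated, so it has a characteristic finite-index subgroup $K_2$ with abelian image in $K/K_1$. Then $K_3=[K_2,K_2]$ is normal in $G$ and lies in $K_1$. The group $G/K_3$ is virtually polycyclic, hence virtually nilpotent by Lemma \ref{lem:thinpoly}. By Lemma \ref{lem:kernel} again, $K_3$ is finitely generated, so $K_3\in\mc X_{\alpha'}$. This contradicts minimality. Hence $\alpha=0$ and $K=1$.
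\end{proof}

\section{Taut pairs in acylindrically hyperbolic groups}

Let $G$ be acylindrically hyperbolic, with finite generating set $S_0$. By \cite[Theorem 1.2]{Osin} and \cite[Theorem 2.24 and Corollary 4.27]{DGO}, there is a subgroup $H=F(a,b)\times\Phi$, with $F(a,b)$ free and $\Phi$ finite, that is hyperbolically embedded in $G$ with respect to a set $X\supseteq S_0$. We use only the following consequence of the bound on isolated components.

\begin{lemma}[{\cite[Proposition 4.14]{DGO}}]\label{lem:DGO}
There is a finite set $\Omega\subset H$ with the following property. Consider a geodesic polygon with at most six sides in the Cayley graph of $G$ over $X\sqcup H$. If one side is an edge labelled $h\in H$ with both endpoints in $H$, and no other edge of the polygon has both endpoints in $H$, then $h\in\Omega$.
\end{lemma}

The map below is a variant of the nearest point projection of \cite{DGO}.

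\begin{theorem}\label{thm:AH}
A finitely generated acylindrically hyperbolic group has a taut pair.
\end{theorem}

\begin{proof}
Define $r\colon G\to H$ to be the identity on $H$. For each other coset $xH$, choose a shortest path from $H$ to $xH$ in the Cayley graph over $X\sqcup H$, and let $r$ send the whole coset to its initial vertex. This is the only vertex of the path in $H$. Let $\phi\colon H\to\Z$ be the homomorphism with $\phi(a)=\phi(b)=1$, and let $\psi=\phi\circ r$.

Let $x\in G$ and $s\in S_0$, and suppose that $r(x)\neq r(xs)$. If $x,xs\in H$, then $r(x)^{-1}r(xs)=s$. Otherwise join $r(x)$ to $x$ by the chosen path followed by at most one edge inside $xH$, using the empty path if $x\in H$. Join $r(xs)$ to $xs$ in the same way. Together with the edge labelled $s$ from $x$ to $xs$ and the $H$-edge from $r(x)$ to $r(xs)$, this is a polygon as in Lemma \ref{lem:DGO}. So $r(x)^{-1}r(xs)\in\Omega$. It follows that the function $f_\psi$ of (\ref{eq:psi}) is finite on $S_0$, and hence is a seminorm.

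For $h\in H$, the difference $\psi(xh)-\psi(x)$ is $\phi(h)$ if $x\in H$ and $0$ otherwise. Hence $f_\psi(w)=\ell(w)$ for every positive word $w$ in $a,b$.
\end{proof}

\section{Taut pairs in linear groups}

For a linear group, the logarithm of a matrix norm is additive on a suitable free monoid up to a bounded error for each letter. Definition \ref{def:taut} allows no error. Over a non-archimedean field the error can be made to vanish. Over $\CC$ we will show that any word representing a member of a sparse family incurs at least as much error as the obvious word. We begin with a standard reduction from the proof of the Tits alternative \cite{Tits}.

\begin{lemma}\label{lem:Tits}
Let $G$ be a finitely generated linear group that is not virtually solvable. Then some quotient of $G$ is a subgroup of $\GL(V)$, where $V$ is a finite-dimensional space over a local field $\kk$, and contains elements $t,g$ with the following properties.
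\begin{enumerate}
\item The element $t$ is diagonalisable, and $t$ and $t^{-1}$ have the same eigenvalues with multiplicities. Grouping the eigenspaces by decreasing absolute value gives $V=V_1\oplus\dots\oplus V_q$ with $q\ge2$.
\item The element $g$ preserves neither $V_1$ nor $V_q$.
\item For every $i$, the diagonal blocks of $g$ and of $g^{-1}$ on $V_1\oplus\dots\oplus V_i$ and on $V_i\oplus\dots\oplus V_q$ are invertible.
\end{enumerate}
\end{lemma}

\begin{proof}
Factoring out the solvable radical of the Zariski closure, we may assume that $G$ is dense in a linear algebraic group $\mathbf G$, over an algebraically closed field, whose identity component $\mathbf G^0$ is semisimple and non-trivial. Then $G_0=G\cap\mathbf G^0$ is dense in $\mathbf G^0$. Let $V$ be the sum of a faithful representation of $\mathbf G$ and its dual. The matrix entries of $G$ lie in a finitely generated field $F$.

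Only finitely many roots of unity have degree at most $\dim V$ over $F$, so the semisimple torsion elements of $G_0$ have bounded order. The semisimple elements of $G_0$ are dense in $\mathbf G^0$, which does not have finite exponent. Hence some semisimple $t\in G_0$ has an eigenvalue $\lambda$ of infinite order. Enlarge $F$ to contain the eigenvalues of $t$. By \cite[Lemma 4.1]{Tits}, $F$ embeds in a local field $\kk$ in which $\lambda$ does not have absolute value $1$. This gives (1).

The determinants of $t$ on $V_1$ and $V_q$ are not $1$, and $\mathbf G^0$ has no non-trivial characters. So $\mathbf G^0$ preserves neither subspace. Thus (2) consists of non-empty Zariski open conditions on $g\in\mathbf G^0$. So does (3), which the identity satisfies. As $\mathbf G^0$ is irreducible, some $g\in G_0$ satisfies all of them.
\end{proof}

By Remark \ref{rem:lift} we may replace $G$ by this quotient. If $\kk$ is archimedean we take $\kk=\CC$. In this section $|\cdot|$ denotes absolute value.

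Let $W=\bigwedge^{\dim V_1}V$, with the basis induced by an eigenbasis of $t$ and the maximum norm in this basis. Write $\|x\|$ for the operator norm of $x\in G$ on $W$. Let $v_+$ and $v_-$ be the basis vectors corresponding to $V_1$ and $V_q$. Their eigenvalues under $t$ have absolute values $e^{\mu}$ and $e^{-\mu}$ for some $\mu>0$, and those of all other basis vectors lie strictly between. For signs $\epsilon,\epsilon'$, let $x_{\epsilon\epsilon'}$ be the coefficient of $v_\epsilon$ in $xv_{\epsilon'}$. By (3), $g_{++}$ and $(g^{-1})_{--}$ are non-zero. Replacing $(t,g)$ by $(t^{-1},g^{-1})$ interchanges these two numbers, so we may assume that
\begin{equation}\label{eq:wlog}
|(g^{-1})_{--}|\le|g_{++}|.
\end{equation}
For a large integer $l$ we put
\[a=t^{3l},\qquad b=t^lgt^l.\]

\begin{lemma}\label{lem:pingpong}
For large $l$, the elements $a,b$ freely generate a free monoid. If $\kk$ is non-archimedean, then $(ab,ba)$ is taut for large $l$.
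\end{lemma}

\begin{proof}
The points $[v_+]$ and $[gv_+]$ of the projective space of $W$ are distinct by (2), and lie off the hyperplane where the coefficient of $v_+$ vanishes. Choose disjoint compact neighbourhoods $O_1,O_2$ of them that avoid this hyperplane. For large $l$, the elements $t^{3l}$ and $gt^{2l}$ map $O_1\cup O_2$ into $O_1$ and $O_2$ respectively. So they freely generate a free monoid, as do their conjugates $a,b$ by $t^l$.

For large $l$, the $++$ entry of each of $a,b$ is strictly larger in absolute value than its other entries. The same holds for the $--$ entry of each of $a^{-1},b^{-1}$. If $\kk$ is non-archimedean, then the norm of a matrix is the largest absolute value of an entry. Also, strict dominance of a given diagonal entry is preserved by products, and the absolute values of the dominant entries multiply. So the seminorm $f(x)=\log\|x\|+\log\|x^{-1}\|$ is additive on $\{a,b\}^*$. Dividing it by $f(ab)=f(ba)>0$ shows that $(ab,ba)$ is taut.
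\end{proof}

From now on $\kk=\CC$. For a diagonalisable $A\in\GL(V)$, let $\widehat A$ be obtained by replacing each eigenvalue with its modulus. Put $T=\widehat a$. Its eigenspaces are the $V_i$, it is conjugate to $T^{-1}$ by (1), and $bTb^{-1}\neq T$ by (2).

\begin{lemma}\label{lem:cancel}
Let $X_1,\dots,X_R,Y_1,\dots,Y_R$ be conjugates of $T$ in $\GL(V)$ such that
\[X_1^j\cdots X_R^j=Y_1^j\cdots Y_R^j\qquad\text{for all }j\in\Z.\]
If each pair $(Y_i,Y_{i+1})$ is simultaneously conjugate to $(T,T)$ or to $(T,bTb^{-1})$, then $X_i=Y_i$ for all $i$.
\end{lemma}

\begin{proof}
Fix $s\le q$ and let $d=\dim(V_1\oplus\dots\oplus V_s)$. On $\bigwedge^dV$ the largest eigenvalue $\theta$ of $T$ is simple. So for each conjugate $X$ of $T$, the operator $\theta^{-j}X^j$ on $\bigwedge^dV$ converges, as $j\to+\infty$, to a projection $p(X)$ of rank one. Its image is the line representing the sum of the first $s$ eigenspaces of $X$. In the limit,
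\[p(X_1)\cdots p(X_R)=p(Y_1)\cdots p(Y_R).\]
By (3) we have $p(T)\,b\,p(T)\ne0$, so every $p(Y_i)p(Y_{i+1})$ is non-zero. As the factors have rank one, the whole product is non-zero. Hence $p(X_1)$ and $p(Y_1)$ have the same image.

Thus the sums of the first $s$ eigenspaces of $X_1$ and $Y_1$ agree for every $s$. Letting $j\to-\infty$ gives the same for the last $s$ eigenspaces. Intersecting these subspaces shows that all eigenspaces agree, so $X_1=Y_1$. Cancel $X_1^j$ and use induction on $R$.
\end{proof}

We now show that a sparse family cannot be rewritten efficiently with fewer runs of $a$. We use Laurent's theorem \cite{Laurent}: \emph{a Zariski closed subset of $(\CC^*)^n$ meets a finitely generated subgroup in a finite union of cosets of subgroups.} It was applied to products of powers of semisimple matrices in \cite{CRRZ}.

\begin{lemma}\label{lem:runs}
Let $(w_N)$ be a sparse family with $m$ occurrences of $b$. Suppose that, for $N$ in an infinite set,
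\begin{equation}\label{eq:runs}
w_N=h_0a^{k_1}h_1\cdots a^{k_r}h_r\quad\text{in }G,
\end{equation}
where the $h_i$ are fixed, each $k_i=k_i(N)$ tends to $+\infty$ or $-\infty$, and $\ell(w_N)-\sum_i|k_i|$ is constant. Then $r\ge m+1$.
\end{lemma}

\begin{proof}
Equation (\ref{eq:runs}) is a system of polynomial equations in the numbers $\lambda^N$ and $\lambda^{k_i}$, where $\lambda$ ranges over the eigenvalues of $a$. By Laurent's theorem, its solutions $(N,k_1,\dots,k_r)\in\Z^{r+1}$ form a finite union of cosets. One coset contains infinitely many of the given solutions. Choose two of these, $(N,k_i)$ and $(N+D,k_i+\alpha_i)$, such that $D>0$ and each $\alpha_i$ is non-zero and has the same sign $\epsilon_i$ as $k_i$. By hypothesis $\sum_i|\alpha_i|=D\sum_i\nu_i$; call this number $R$.

The tuple $(N+jD,k_i+j\alpha_i)$ solves (\ref{eq:runs}) for every $j\in\Z$. Multiplying on the right by $w_N^{-1}$ gives
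\begin{equation}\label{eq:line}
A_1^{j|\alpha_1|}\cdots A_r^{j|\alpha_r|}=B_0^{jD\nu_0}\cdots B_m^{jD\nu_m}\qquad(j\in\Z).
\end{equation}
Here $A_i$ is a conjugate of $a^{\epsilon_i}$, and $B_i=P_iaP_i^{-1}$, where $P_0=1$ and $P_i$ is the prefix of $w_N$ ending in its $i$th letter $b$.

Expand each power in (\ref{eq:line}) by the spectral decomposition. Each side becomes a finite sum $\sum_z z^jC_z$, with distinct $z\in\CC^*$ and matrices $C_z$. The functions $j\mapsto z^j$ are linearly independent, so the two sides have the same coefficients $C_z$. We may therefore replace every $z$ by $|z|$. This shows that (\ref{eq:line}) also holds for $\widehat{A_i}$ and $\widehat{B_i}$.

List each $\widehat{A_i}$ consecutively $|\alpha_i|$ times to get $X_1,\dots,X_R$, and each $\widehat{B_i}$ consecutively $D\nu_i$ times to get $Y_1,\dots,Y_R$. Each pair $(\widehat{B_i},\widehat{B_{i+1}})$ is conjugate to $(T,bTb^{-1})$, so the two lists agree by Lemma \ref{lem:cancel}. The second changes value exactly $m$ times, and the first at most $r-1$ times.
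\end{proof}

\begin{proposition}\label{prop:complex}
If $\kk=\CC$, then $(a,b)$ is taut for large $l$.
\end{proposition}

\begin{proof}
Put $u=3l\mu$ and $\delta=l\mu-\log|g_{++}|$, so that $\|a^{\pm1}\|=e^u$ and $|b_{++}|=e^{u-\delta}$. Reading signs as $\pm1$, we have
\[\|b^{\pm1}\|\le e^{2l\mu}\|g^{\pm1}\|,\qquad |(b^{\pm1})_{\epsilon\epsilon'}|=e^{\pm(\epsilon+\epsilon')l\mu}|(g^{\pm1})_{\epsilon\epsilon'}|.\]
Using (\ref{eq:wlog}), we can therefore fix $l$ so large that Lemma \ref{lem:pingpong} applies, $\delta>0$, and
\begin{equation}\label{eq:b}
\|b^{\pm1}\|\le e^{u-\delta/2},\qquad |(b^{\pm1})_{\epsilon\epsilon'}|\le e^{u-\delta}\quad\text{for all }\epsilon,\epsilon'.
\end{equation}
Let $S_0$ be a finite symmetric generating set of $G$, and choose an integer $M\ge1$ with
\begin{equation}\label{eq:s}
\|s\|\le e^{Mu-\delta}\qquad(s\in S_0).
\end{equation}
Give the letters $a^{\pm1},b^{\pm1}$ weight $1$ and the letters of $S_0$ weight $M$. Write $\wt$ for the weight of a word, and let $f(x)$ be the least weight of a word representing $x$. Then $f$ is a seminorm with $f(a),f(b)\le1$.

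Let $E_\epsilon$ be the coordinate projection onto $v_\epsilon$. As $\epsilon k\to+\infty$, the operator $a^k$ on $W$ is a scalar of modulus $e^{u|k|}$ times $E_\epsilon+o(1)$. Hence, for a sparse family with $m$ occurrences of $b$,
\begin{equation}\label{eq:limit}
\|w_N\|\,e^{-u\ell(w_N)}\longrightarrow\big(|b_{++}|e^{-u}\big)^m=e^{-m\delta}.
\end{equation}

Suppose, for a contradiction, that $f(w_N)\le\ell(w_N)-1$ for infinitely many $N$. Take a word of least weight for each such $w_N$. If it has $n$ letters other than $a^{\pm1}$, then $\|w_N\|\le e^{uf(w_N)-n\delta/2}$ by (\ref{eq:b}) and (\ref{eq:s}). Comparison with (\ref{eq:limit}) shows that both $n$ and $\ell(w_N)-f(w_N)$ are bounded. Pass to a subsequence on which this difference is constant, the sequence of letters other than $a^{\pm1}$ is constant, and the exponent of each maximal power of $a$ is constant or tends to $+\infty$ or $-\infty$. The words then have the form (\ref{eq:runs}), where the $h_i$ are fixed words, $\epsilon_ik_i\to+\infty$ for fixed signs $\epsilon_i$, and each of $h_1,\dots,h_{r-1}$ begins and ends with a letter other than $a^{\pm1}$. Lemma \ref{lem:runs} gives $r-1\ge m$.

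For $0<i<r$, the word $h_i$ equals $b^{\pm1}$, or contains two letters $b^{\pm1}$, or contains a letter of $S_0$. In each case (\ref{eq:b}) and (\ref{eq:s}) give $|(h_i)_{\epsilon_i\epsilon_{i+1}}|\le e^{u\wt(h_i)-\delta}$. Also $\|h_i\|\le e^{u\wt(h_i)}$ for $i=0,r$. Along the subsequence we obtain
\begin{align*}
\lim\|w_N\|\,e^{-uf(w_N)}&=\|h_0E_{\epsilon_1}h_1\cdots E_{\epsilon_r}h_r\|\,e^{-u\sum_i\wt(h_i)}\\
&\le\|h_0\|\,\|h_r\|\prod_{0<i<r}|(h_i)_{\epsilon_i\epsilon_{i+1}}|\;e^{-u\sum_i\wt(h_i)}\le e^{-(r-1)\delta}\le e^{-m\delta}.
\end{align*}
But by (\ref{eq:limit}) and $f(w_N)\le\ell(w_N)-1$, this limit is at least $e^{u-m\delta}$. This contradiction shows that $f(w_N)=\ell(w_N)$ for all large $N$.
\end{proof}

\begin{theorem}\label{thm:linear}
A finitely generated linear group that is not virtually nilpotent has a taut pair.
\end{theorem}

\begin{proof}
If the group is virtually solvable, apply Theorem \ref{thm:EA}. Otherwise apply Lemma \ref{lem:Tits}, followed by Lemma \ref{lem:pingpong} or Proposition \ref{prop:complex}.
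\end{proof}

This completes the proof of Theorem \ref{thm:quotient}.

\section{Length constraints in virtually polycyclic groups}\label{sec:poly}

In this section we prove Theorem \ref{thm:poly}. We use lengths only up to multiplicative constants, which is why the generating set and the weights can be arbitrary. Let $G$ be virtually polycyclic and not virtually abelian, with any weighted word metric $|\cdot|$. By Theorems \ref{thm:H10} and \ref{thm:GMO}, we may assume that every nilpotent subgroup of $G$ is virtually abelian.

The Fitting subgroup of $G$ is nilpotent, with virtually abelian quotient. So it has a free abelian subgroup $A$ of finite index that is normal in $G$, and there is a finite-index normal subgroup $G_0\ge A$ of $G$ with $G_0/A$ abelian. The centraliser of $A$ in $G_0$ is nilpotent and normal in $G$, so it lies in the Fitting subgroup. Hence there is an $m\geq1$ such that $x^m\in G_0$ for all $x\in G$, and $x^m\in A$ whenever $x$ centralises $A$. We write $A$ additively, as a $\Z[G_0/A]$-module under conjugation. For example, $(x-1)y$ stands for $xyx^{-1}y^{-1}$.

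Since $G$ is not virtually nilpotent, some $t\in G_0$ has an eigenvalue on $A$ that is not a root of unity, as in the proof of Lemma \ref{lem:thinpoly}. We replace $t$ by $t^m$. A common eigenvector of $G_0$ for this eigenvalue gives a character $\chi\colon G_0\to\mc O^*$, where $\mc O$ is the ring of integers of the number field $F=\Q(\chi(G_0))$. Let $d=[F:\Q]$. The kernel $\mathfrak p$ of the induced map $\Z[G_0/A]\to\mc O$ is a finitely generated ideal. Put
\[M=\{y\in A:\mathfrak py=0\}.\]
This subgroup is defined by integer linear equations with a non-zero complex solution, so $M\neq0$. Moreover $M\otimes\Q$ is an $F$-vector space on which $G_0$ acts by $\chi$. Fix $0\neq z\in mM$, an $F$-linear map $\phi\colon M\otimes\Q\to F$ with $\phi(z)=1$, and an integer $\Delta\geq1$ with $\Delta\phi(M)\subseteq\mc O$.

Membership in each of the sets
\[\mc G=\{x^m:x\in G\},\qquad \mc M=\{x^m: x\text{ centralises }A\text{ and }\mathfrak p\cdot x^m=0\}\]
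is expressed by finitely many equations with an auxiliary variable. We have $\langle t\rangle\subseteq\mc G\subseteq G_0$ and $mM\subseteq\mc M\subseteq M$. For $\alpha\in F$, let $H(\alpha)$ be the largest modulus of a conjugate of $\alpha$.

\begin{lemma}\label{lem:height}
There is a constant $C_1$ such that, for all $y\in M$ and $x\in G_0$,
\[H(\phi(y))\le e^{C_1(|y|+1)},\qquad |(x-1)z|\le C_1\big(1+\log H(\chi(x))\big).\]
\end{lemma}

\begin{proof}
The element $y$ is represented by a word of length $O(|y|)$ in generators of $G_0$. Collecting this word in the abelian group $G_0/A$ writes it as a product of $O(|y|^2)$ conjugates of finitely many relators, with conjugators of length $O(|y|)$. Each such conjugate is a vector in $A$ of norm $e^{O(|y|)}$. This gives the first bound.

By Dirichlet's unit theorem, the logarithmic embedding maps $\chi(G_0)$ onto a discrete group, with finite kernel. The logarithms of the moduli of the conjugates of $\chi(x)$ sum to zero, so each has absolute value at most $d\log H(\chi(x))$. Hence $\chi(x)=\chi(x')$ for some $x'\in G_0$ of length $O(1+\log H(\chi(x)))$. The second bound follows since $(x-1)z=(x'-1)z$.
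\end{proof}

We now define multiplication through the congruence $(u^k-1)/(u-1)\equiv k\pmod{u-1}$, a classical device in work on Hilbert's tenth problem (compare \cite{Denef}). A length constraint makes the modulus large. For an integer $C$, let $\mathrm{Mult}(y_1,y_2,y_3)$ say that there exist $x,x_j\in\mc G$ and $v_j,v_j'\in\mc M$, for $0\le j\le d$, such that
\begin{align}
(x_j-1)z&=(xt^j-1)y_1+(xt^j-1)^2v_j,\label{eq:m1}\\
(x_j-1)y_2&=(xt^j-1)y_3+(xt^j-1)^2v_j',\label{eq:m2}\\
|(x-1)z|&\ge C\,(|y_1|+|y_2|+|y_3|+1).\label{eq:m3}
\end{align}
With auxiliary variables, this is a system of equations and one length constraint.

\begin{lemma}\label{lem:mult}
For sufficiently large $C$ the following hold.
\begin{enumerate}
\item $\mathrm{Mult}(kz,k'z,kk'z)$ is true for all $k,k'\in\Z$.
\item If $y_1,y_2,y_3\in\mc M$ and $\mathrm{Mult}(y_1,y_2,y_3)$ is true, then $\phi(y_1)\phi(y_2)=\phi(y_3)$.
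\end{enumerate}
\end{lemma}

\begin{proof}
(1) The elements $(t^n-1)z$ are distinct, so $x=t^n$ satisfies (\ref{eq:m3}) for large $n$. Write $U^k-1=k(U-1)+(U-1)^2p(U)$ with $p\in\Z[U^{\pm1}]$. Take $x_j=(xt^j)^k$, $v_j=p(xt^j)z$ and $v_j'=k'v_j$.

(2) Put $\eta_i=\phi(y_i)$, $u_j=\chi(xt^j)$ and $L=|y_1|+|y_2|+|y_3|+1$. All constants below are independent of $C$ and of the solution. As $\chi(t)$ is not a root of unity, there is a neighbourhood of $1$ in $\CC$ that, for each embedding $\sigma$ of $F$, contains at most one of $\sigma(u_0),\dots,\sigma(u_d)$. There are only $d$ embeddings, so for some $j$ it contains no conjugate of $u_j$. For this $j$ and every $\sigma$ we have $|\sigma(u_j)-1|\ge c\max(1,|\sigma(u_j)|)$, for a constant $c>0$. Hence $u_j\neq1$, and
\[|N_{F/\Q}(u_j-1)|\ge c^dH(u_j)\ge c'H(\chi(x))\]
for a constant $c'>0$.

Apply $\phi$ to (\ref{eq:m1}) and (\ref{eq:m2}), divide by $u_j-1$ and eliminate $\chi(x_j)$. This gives
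\[\eta_1\eta_2-\eta_3=(u_j-1)\big(\phi(v_j')-\phi(v_j)\eta_2\big).\]
So $\Delta^2(\eta_1\eta_2-\eta_3)$ is a multiple of $u_j-1$ in $\mc O$. By Lemma \ref{lem:height}, the absolute value of its norm is at most $e^{C_2L}$ for a constant $C_2$. If it is non-zero, then $c'H(\chi(x))\le e^{C_2L}$, and Lemma \ref{lem:height} gives $|(x-1)z|\le C_3L$ for a constant $C_3$. This contradicts (\ref{eq:m3}) once $C>C_3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Let $\mc P$ be a system of polynomial equations over $\mc O$. Write each unknown in a $\Z$-basis of $\mc O$ and compare coefficients, to get a system $\mc P'$ over $\Z$. A solution of $\mc P$ in $\mc O$ gives a solution of $\mc P'$ in $\Z$. Conversely, the same substitution turns any solution of $\mc P'$ in $\mc O$ into a solution of $\mc P$ in $\mc O$.

Choose $h\geq1$ larger than the valuation of $\Delta$ at every prime of $\mc O$, so that $\eta\in F$ and $\Delta\eta^h\in\mc O$ imply $\eta\in\mc O$. For each unknown $X$ of $\mc P'$, add an unknown that is required to equal $X^h$. With further unknowns, rewrite the result using only equations $X=1$, $X+Y=Z$ and $XY=Z$. Now let all unknowns range over $\mc M$, and replace these equations by $X=z$, $X+Y=Z$ and $\mathrm{Mult}(X,Y,Z)$ respectively. This is an instance of $\DP(G,\Length)$.

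If $\mc P$ has a solution, then so does this instance, by Lemma \ref{lem:mult}(1). If the instance has a solution, then applying $\phi$ gives a solution of $\mc P'$ in $F$, by Lemma \ref{lem:mult}(2). This solution lies in $\mc O$ by the choice of $h$, so $\mc P$ has a solution. Theorem \ref{thm:H10} now shows that $\DP(G,\Length)$ is undecidable.
\end{proof}

\end{document}
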